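\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Lipschitz regularity without iteration for elliptic equations with $p,q$-growth and explicit $x,u$-dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cupini, Marcellini and Mascolo proved that weak solutions of (\ref{eq}) under $p,q$-growth conditions belong to $W^{1,\infty}_\loc\cap W^{2,2}_\loc$ when $q/p<1+1/n$. We give a short, self-contained proof of this theorem and of its estimates. One test function is used twice, first for the solution and then for its difference quotients. Both times it gives the same linear inequality on level sets, and a classical differential inequality then gives boundedness. No De Giorgi iteration, Moser iteration or interpolation argument is needed.
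\end{abstract}

\tableofcontents

\bigskip

\emph{Key words}: Elliptic equations, $p,q$-growth conditions, Local boundedness, Local Lipschitz continuity, Higher differentiability.

\emph{Mathematics Subject Classification (2020)}: Primary: 35J60, 35B65; Secondary: 35B45, 35D30.

\section{Introduction}

This paper concerns the interior regularity of weak solutions of
\begin{equation}\label{eq}
\operatorname{div}a(x,u,Du)=b(x,u,Du),\qquad x\in\Omega .
\end{equation}
Here $\Omega\subset\mathbb R^n$ is open, $n\ge2$, the field $a:\Omega\times\mathbb R\times\mathbb R^n\to\mathbb R^n$ is locally Lipschitz, and $b$ is a Carath\'eodory function. The matrix $a_\xi=(\partial a^i/\partial\xi_j)$ need not be symmetric. For large $\xi$ its ellipticity is at least of order $|\xi|^{p-2}$ and its size is at most of order $|\xi|^{q-2}$, where $2\le p\le q$.

For $p=q$ the theory rests on the methods of De Giorgi \cite{DG} and Moser \cite{Mo}; see Ladyzhenskaya--Ural'tseva \cite{LU}, Tolksdorf \cite{To} and Giusti \cite{Gi}. The study of gradient bounds for $p<q$, where the ratio $q/p$ has to be restricted, goes back to Marcellini \cite{M89,M91}. Among the later contributions, in other settings, are the gradient bounds of Beck--Mingione \cite{BM}, Bella--Sch\"affner \cite{BS} and Eleuteri--Marcellini--Mascolo--Passarelli di Napoli \cite{EMMP}, and the boundedness theorem of Giannone \cite{Gia}.

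For equation (\ref{eq}), with full dependence on $(x,u,\xi)$, local Lipschitz continuity and higher differentiability were established by Cupini, Marcellini and Mascolo \cite[Theorem 2.1]{CMM}, building on \cite{CMM23} and \cite{M23}. Their proof is the only one known to us, and it has four parts. A De Giorgi iteration bounds $u$. A Moser iteration, for which they refer to \cite{M23}, bounds $Du$ by its $L^q$ norm. A separate argument fits the unbounded part of $b$ into that iteration. Finally an interpolation argument, again from \cite{M23}, replaces the $L^q$ norm by the $L^p$ norm.

We replace these four parts by one argument. We multiply by a cut-off function $\eta$ \emph{before} truncating, and use the test function
\[
\eta^{p-1}\,(\eta|v|-k)_+\operatorname{sign}v ,
\]
where $v$ is either $u$ or a difference quotient of $u$. If $k\ge1$, then $1/\eta<|v|$ wherever this function is not zero. So, if $|D\eta|/\eta\le c\,\eta^{-\theta}$ with $\theta$ small, differentiating $\eta$ costs only a small power of $|v|$, and no sequence of shrinking balls is needed. We put this power, the excess growth and the unbounded part of $b$ into a single coefficient $g$, and obtain
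\begin{equation}\label{linear}
\int_{\{w>k\}}|Dw|^\ell\,dx\le\int_{\{w>k\}}g^\ell w^\ell\,dx ,\qquad g\in L^s,\quad s>n .
\end{equation}
This holds first with $w=\eta|u|$, $\ell=p$, and then with $w=\max_i|\eta u_{x_i}|^{p/2}$, $\ell=2$. It implies that $w$ is bounded (Lemma \ref{ode}). In the second case $\|g\|_{L^s}$ is controlled by the $L^p$ norm of $Du$, so the final estimate appears directly, with no interpolation.

The ingredients are classical, and our contribution is their arrangement. Lemma \ref{ode} is a form of the level set argument of Hartman--Stampacchia \cite{HS} and of \cite[Chapter 2, Section 5]{LU}; we include its proof. Differential inequalities on the level sets of the gradient were used for global bounds by Cianchi--Maz'ya \cite{CM}. Estimating the product of the unknown with a high power of a cut-off function is familiar from Bernstein's method and from the local maximum principle \cite[Theorem 9.20]{GT}. Regarding a superlinear term as a linear one with a summable coefficient is the device associated with Brezis--Kato \cite{BK}. The splitting of $a_\xi$ into symmetric and antisymmetric parts, and the use of nonlinear functions of difference quotients, follow \cite{M91,M23}. For the treatment of lower order terms by difference quotients when $p=q$, compare \cite{To} and \cite[Chapter 8]{Gi}. Only standard facts about Sobolev functions are used without proof.

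The theorem is stated in Section \ref{s:main} and proved in Sections \ref{s:link}--\ref{s:lip}. Section \ref{s:ex}, which is not part of the proof, concerns the reading of one hypothesis.

\section{Main results}\label{s:main}

\subsection{Assumptions}

Let $2\le p\le q$. We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $r=\frac{p+q}2$. We set $p^*=\frac{np}{n-p}$ if $p<n$, and $p^*=\infty$ otherwise. For some $m,M>0$ we assume, almost everywhere and for all $\lambda\in\mathbb R^n$,
\begin{gather}
a_\xi\lambda\cdot\lambda\ge m\jb\xi^{p-2}|\lambda|^2,\label{ell}\\
|a_\xi|\le M\jb\xi^{q-2}+M|u|^\alpha,\qquad 0\le\alpha\le q-2,\label{axi}\\
|a_u|\le M\jb\xi^{r-2}+M(1+|u|)^{\beta-1},\qquad 0\le\beta<\tfrac{p-1}p\,p^*.\label{au}
\end{gather}
For each open $\Omega'\Subset\Omega$ and each $L>0$ we require a constant $M(L)$ such that, when $x\in\Omega'$ and $|u|\le L$,
\begin{equation}\label{ax}
|a_\xi-a_\xi^{T}|\le M(L)\jb\xi^{r-2},\qquad |a_x|\le M(L)\jb\xi^{r-1}.
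\end{equation}
Finally, with $0\le b_0\in L^{s_0}_\loc(\Omega)$ for some $s_0>n$,
\begin{equation}\label{b}
|b(x,u,\xi)|\le M\jb\xi^{r-1}+M|u|^{\delta-1}+b_0(x),\qquad 1\le\delta<p^* .
\end{equation}

These are the assumptions of \cite[Section 2.1]{CMM}, without the further restrictions $q<p+1$ and $\alpha\le\frac{2(q-2)}{q-p+2}$. The local summability of $a(\cdot,0,0)$ required there follows from continuity.

\begin{remark}[about the exponent $\beta$]\label{r:beta}\rm
In \cite{CMM} the last term of (\ref{au}) is printed as $M|u|^{\beta-1}$. For $\beta\ge1$ the two forms are equivalent. For $\beta<1$ the printed term is singular at $u=0$, but the proof in \cite{CMM} treats it as bounded for bounded $u$; see formula (5.3) there. Condition (\ref{au}) expresses that reading. A correction is necessary: Section \ref{s:ex} shows that, with the singular term, the statement is false for $\beta\le\frac12$. We make no claim about singular bounds with $\frac12<\beta<1$, which the proof in \cite{CMM} does not cover either.
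\end{remark}

\subsection{Statement of the regularity result}

A \emph{weak solution} of (\ref{eq}) is a function $u\in W^{1,q}_\loc(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega\{a(x,u,Du)\cdot D\varphi+b(x,u,Du)\,\varphi\}\,dx=0
\end{equation}
for every compactly supported $\varphi\in W^{1,q}(\Omega)$. Throughout, $H:=\jb{Du}$.

\begin{theorem}\label{main}
Assume (\ref{ell})--(\ref{b}) and $\frac qp<1+\frac1n$. Then every weak solution $u$ of (\ref{eq}) belongs to $W^{1,\infty}_\loc(\Omega)\cap W^{2,2}_\loc(\Omega)$. Set
\[
\sigma=\frac2{(n+2)p-nq}.
\]
For each open $\Omega'\Subset\Omega$ there is a constant $c$, depending only on the data, on $\Omega'$ and on $\|u\|_{L^\infty(\Omega')}$, such that for all concentric balls $B_\rho\Subset B_R\subset\Omega'$
\begin{align}
\|H\|_{L^\infty(B_\rho)}&\le\Big(\frac c{(R-\rho)^n}\int_{B_R}H^p\,dx\Big)^{\sigma},\label{lip}\\
\int_{B_\rho}H^{p-2}|D^2u|^2\,dx&\le\frac c{(R-\rho)^2}\int_{B_R}H^q\,dx,\label{w22}\\
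\int_{B_\rho}H^{p-2}|D^2u|^2\,dx&\le\frac c{(R-\rho)^{2+n\sigma(q-p)}}\Big(\int_{B_R}H^p\,dx\Big)^{1+\sigma(q-p)}.\label{w22p}
\end{align}
For locally bounded weak solutions, $\frac qp<1+\frac2n$ is sufficient.
\end{theorem}

These estimates contain those of \cite[Theorem 2.1]{CMM}, where the two bounds for $\int_{B_\rho}|D^2u|^2$ are written in a single display. In that paper $\sigma$ is replaced by
\[
\bar\sigma=\frac{\vartheta}{q-\vartheta(q-p)},\qquad\text{where}\quad\vartheta=\frac{2^*-2}{2^*p/q-2}\ge\frac qp ,
\]
and the power of $R-\rho$ in (\ref{w22p}) is $2+n\vartheta\bar\sigma(q-p)$. If $n>2$, then $\bar\sigma=\sigma$. If $n=2$, then $2^*$ stands for a large number and $\bar\sigma\ge\sigma$. Since $(R-\rho)^{-n}\int_{B_R}H^p\ge|B_1|$ and $R-\rho\le\operatorname{diam}\Omega'$, our bounds imply theirs in both cases.

\begin{remark}[about the second regularity result]\rm
Suppose that (\ref{au})--(\ref{b}) hold only with $q$ in place of $r$; the condition on $a_\xi-a_\xi^T$ is then automatic. If $\frac qp<1+\frac1{2n}$ and $u\in W^{1,2q-p}_\loc(\Omega)$, Theorem \ref{main} applies with the exponents $p$ and $2q-p$. This gives \cite[Theorem 2.2]{CMM}.
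\end{remark}

\section{Linking lemma}\label{s:link}

The assumptions on $a$ enter the proof through two pointwise inequalities. In both, the vector $z$ will account for the derivative of the cut-off function. The letters $c$ and $\nu$ denote positive constants which may change from line to line.

If $p\le n$ and $\frac qp<1+\frac1n$, then $q<p+1$ and $\frac p{p-q+1}<p^*$. Therefore
\begin{equation}\label{tau}
\tau:=\max\Big\{\frac p{p-q+1},\ \frac{\beta p}{p-1},\ \delta\Big\}\quad\text{satisfies}\quad p\le\tau<p^* .
\end{equation}

\begin{lemma}\label{link}
Assume (\ref{ell})--(\ref{b}), and let $B\subset\Omega'\Subset\Omega$ be a ball.

(i) Let $p\le n$ and $\frac qp<1+\frac1n$. For a.e.\ $x\in B$, all $y\in\mathbb R$, all $\xi,z\in\mathbb R^n$ and all $t\ge\max\{1,|y|,|z|\}$,
\[
a(x,y,\xi)\cdot(\xi+z)-|y|\,|b(x,y,\xi)|\ge\nu|\xi|^p-c\,t^\tau-b_0(x)|y| .
\]

(ii) For $x,x'\in B$, $|y|,|y'|\le L$ and $\xi,\xi',z\in\mathbb R^n$, set $K=\jb\xi+\jb{\xi'}$ and $Z=K|x'-x|+|y'-y|+|z|$. Then
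\[
\big(a(x',y',\xi')-a(x,y,\xi)\big)\cdot(\xi'-\xi+z)\ge\nu K^{p-2}|\xi'-\xi|^2-cK^{q-2}Z^2 .
\]
The constants depend only on the data, on $\Omega'$ and, in (ii), on $L$.
\end{lemma}

\begin{proof}
We integrate derivatives of $a$ along segments. This is legitimate for almost every choice of the variables, and the resulting inequalities between values of $a$ extend to every choice by continuity.

(i) Conditions (\ref{ell})--(\ref{au}) and (\ref{b}) give
\begin{align*}
\big(a(x,y,\xi)-a(x,y,0)\big)\cdot\xi&\ge\tfrac m{p-1}|\xi|^p,\\
|a(x,y,\xi)-a(x,y,0)|&\le c(|\xi|+t)^{q-1},\\
|a(x,y,0)|&\le c(t+t^\beta)\le c\,t^{\tau(p-1)/p},\\
|b(x,y,\xi)|&\le c(|\xi|+t)^{q-1}+Mt^{\delta-1}+b_0(x).
\end{align*}
So the left side of (i) is at least
\[
\tfrac m{p-1}|\xi|^p-c(|\xi|+t)^{q-1}t-c(|\xi|+t)\,t^{\tau(p-1)/p}-Mt^\delta-b_0(x)|y| .
\]
By Young's inequality and (\ref{tau}), the second and third terms are bounded in absolute value by $\epsilon(|\xi|+t)^p+c_\epsilon t^\tau$. Since $t^p,t^\delta\le t^\tau$, a small $\epsilon$ gives (i).

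(ii) Put $\lambda=\xi'-\xi$. Then $a(x',y',\xi')-a(x,y,\xi)=A\lambda+F$, where
\[
A=\int_0^1a_\xi(x,y,\xi+t\lambda)\,dt,\qquad F=a(x',y',\xi')-a(x,y,\xi').
\]
Let $S$ be the symmetric part of $A$. We have $\jb{\xi+t\lambda}\le K$ on the whole segment, and $\jb{\xi+t\lambda}\ge K/4$ on the quarter nearest to the endpoint of larger norm. Hence
\[
\nu K^{p-2}I\le S\le cK^{q-2}I,\qquad|A-S|\le cK^{r-2},\qquad|F|\le cK^{r-2}Z .
\]
From $(A-S)\lambda\cdot\lambda=0$ and $S(\lambda+z)\cdot(\lambda+z)\ge0$ we obtain
\[
(A\lambda+F)\cdot(\lambda+z)\ge\tfrac12S\lambda\cdot\lambda-\tfrac12Sz\cdot z-cK^{r-2}Z\,(|\lambda|+Z).
\]
Since $K^{r-2}=K^{\frac{p-2}2}K^{\frac{q-2}2}\le K^{q-2}$, Young's inequality gives (ii).
\end{proof}

\section{Local boundedness}\label{s:bdd}

The constants in Theorem \ref{main} may depend on $\|u\|_{L^\infty(\Omega')}$, so a qualitative result is enough here.

\begin{proposition}\label{bdd}
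Assume (\ref{ell})--(\ref{b}) and $\frac qp<1+\frac1n$. Then every weak solution of (\ref{eq}) is locally bounded.
\end{proposition}

The test function and the lemma below will be used again in Section \ref{s:lip}.

\subsection{The test function}\label{ss:test}

Fix $\theta>0$ and concentric balls $B_\rho\Subset B_R\subset\Omega'\Subset\Omega$, and put $d=R-\rho$. Take $\zeta\in C_c^\infty(B_R)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_\rho$ and $|D\zeta|\le2/d$. Let $\eta=\zeta^{1+1/\theta}$. On $\{\eta>0\}$,
\begin{equation}\label{omega}
\omega:=1+\frac{|D\eta|}\eta\le\frac c{d\,\zeta}\le\frac cd\,\min\{\eta^{-1},\eta^{-\theta}\},
\end{equation}
where $c$ depends only on $\theta$ and $\operatorname{diam}\Omega'$. For $k\ge0$ define
\[
G(x,y)=\eta(x)^{p-1}\big(\eta(x)|y|-k\big)_+\operatorname{sign}y .
\]
Then $|G(x,y)|\le\eta(x)^p|y|$ and
\begin{equation}\label{Glip}
|G(x,y)-G(x',y')|\le\eta(x)^p|y-y'|+p\,|\eta(x)-\eta(x')|\,|y'| .
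\end{equation}
For a Sobolev function $v$, the chain rule gives
\begin{equation}\label{DG}
D[G(x,v)]=\mathbf 1_{\{\eta|v|>k\}}\;\eta^p\,(Dv+z),\qquad\text{with}\quad|z|\le p\,\omega|v| .
\end{equation}
Explicitly, $z=\big(v+(p-1)\eta^{-p}G(x,v)\big)D\eta/\eta$.

\subsection{The differential inequality}

\begin{lemma}\label{ode}
Let $2\le\ell\le n<s<\infty$ and $\kappa=\frac1n-\frac1s$. There is $\varepsilon=\varepsilon(n,\ell,s)>0$ with the following property. Let $B$ be a ball, let $w\in W^{1,\ell}_0(B)$ and $g\in L^s(B)$ be nonnegative, and let $k_0>0$. If (\ref{linear}) holds for every $k\ge k_0$, and
\begin{equation}\label{small}
\|g\|_{L^s(B)}\,|\{w>k_0\}|^\kappa\le\varepsilon ,
\end{equation}
then $w\le2k_0$ a.e.\ in $B$.
\end{lemma}

\begin{proof}
Define $Q$ and $j$ by $\frac1Q=\frac1\ell-\frac1s$ and $\frac1j=\frac1\ell+\kappa$. Then $1<j<\ell$ and $j^*=Q$. Let $C_S$ be the constant of the Sobolev inequality $\|f\|_Q\le C_S\|Df\|_j$. We set $\gamma=\frac\kappa{1+\kappa}$ and $\varepsilon=\frac\gamma{4C_S}$.

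For $k_0\le k\le2k_0$ write $\mu(k)=|\{w>k\}|$ and $X=\|(w-k)_+\|_Q<\infty$. The inequalities of Sobolev and H\"older, together with (\ref{linear}), give
\[
X\le C_S\,\mu^\kappa\|Dw\|_{L^\ell(\{w>k\})}\le C_S\,\mu^\kappa\|g\|_s\,\big(X+k\mu^{1/Q}\big).
\]
By (\ref{small}) the coefficient of $X$ on the right is at most $\frac12$. Absorbing that term, we find
\[
J(k):=\int_B(w-k)_+\,dx\le\mu^{1-1/Q}X\le\Gamma\mu(k)^{1+\kappa},\qquad\Gamma:=4C_Sk_0\|g\|_s .
\]
The function $J$ is Lipschitz and $J'=-\mu$ a.e. Suppose that $J(2k_0)>0$. Then $-(J^\gamma)'=\gamma J^{\gamma-1}\mu\ge\gamma\Gamma^{\gamma-1}$ a.e.\ in $(k_0,2k_0)$, and integration gives
\[
\gamma\,\Gamma^{\gamma-1}k_0<J(k_0)^\gamma\le\Gamma^\gamma\mu(k_0)^\kappa .
\]
Thus $\gamma<4C_S\|g\|_s\,\mu(k_0)^\kappa\le\gamma$, a contradiction. Hence $J(2k_0)=0$.
\end{proof}

\subsection{Proof of the local boundedness result}

\begin{proof}[Proof of Proposition \ref{bdd}]
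If $p>n$, Morrey's embedding applies. Let $p\le n$, and choose $\theta>0$ with $(1+\theta)\tau<p^*$. With the notation of Section \ref{ss:test}, set $w=\eta|u|$ and $t=p\,\omega|u|$. In this proof the constants may depend on the balls, but not on $k$.

Let $k\ge1$. On $\{w>k\}$ we have $1\le\eta^{-1}<|u|$, so (\ref{omega}) gives $t\le c|u|^{1+\theta}$. We insert $\varphi=G(x,u)$ in (\ref{weak}). By (\ref{DG}) and Lemma \ref{link}(i),
\[
\nu\int_{\{w>k\}}\eta^p|Du|^p\,dx\le\int_{\{w>k\}}\eta^p\,(c\,t^\tau+b_0|u|)\,dx .
\]
On the same set, $|Dw|\le\eta(|Du|+t)$, $t^p\le t^\tau$ and $|u|\le|u|^p$. Therefore (\ref{linear}) holds with $\ell=p$ and
\[
g^p=c\,\big(|u|^{(1+\theta)\tau-p}+b_0\big).
\]
We check that $g\in L^s(B_R)$ for some $s>n$. If $p<n$, this follows from $u\in L^{p^*}(B_R)$ and $\frac np\big((1+\theta)\tau-p\big)<\frac np(p^*-p)=p^*$. If $p=n$, every power of $|u|$ is summable. In both cases $b_0^{1/p}\in L^{ps_0}(B_R)$.

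Since $|\{w>k_0\}|\to0$ as $k_0\to\infty$, condition (\ref{small}) holds for large $k_0$. Lemma \ref{ode} gives $|u|\le2k_0$ in $B_\rho$.
\end{proof}

\section{Local Lipschitz continuity and higher differentiability}\label{s:lip}

By Proposition \ref{bdd}, it remains to prove Theorem \ref{main} for a locally bounded solution, assuming $\frac qp<1+\frac2n$. This inequality allows us to fix a finite $s\in(n,s_0]$ such that
\begin{equation}\label{theta}
\theta:=\frac ps-\frac{q-p}2>0 .
\end{equation}
We use the notation of Section \ref{ss:test} with this $\theta$. From now on, constants depend only on the data, on $\Omega'$ and on $L=\|u\|_{L^\infty(\Omega')}$. We abbreviate $a(x,u,Du)$ and $b(x,u,Du)$ to $a$ and $b$.

\subsection{The Caccioppoli inequality}

Fix a coordinate vector $e=e_i$, and let $\Delta_hf=(f(\cdot+he)-f)/h$ for $0<2|h|<\operatorname{dist}(\operatorname{supp}\eta,\partial B_R)$. For $k\ge0$ set
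\[
\varphi_h=G(x,\Delta_hu),\qquad E_h=\{\eta|\Delta_hu|>k\},\qquad K_h=H+H(\cdot+he)+|\Delta_hu| .
\]
Testing (\ref{weak}) with $\Delta_{-h}\varphi_h$ gives $\int\Delta_ha\cdot D\varphi_h=\int b\,\Delta_{-h}\varphi_h$. We express $D\varphi_h$ by (\ref{DG}). Then we apply Lemma \ref{link}(ii) to the values of $(x,u,Du)$ at $x$ and at $x+he$, with $hz$ in place of $z$, so that $Z\le c|h|\,\omega K_h$. After division by $h^2$ we obtain
\begin{equation}\label{cacc}
\nu\int_{E_h}\eta^pH^{p-2}|\Delta_hDu|^2\,dx\le c\int_{E_h}\eta^p\omega^2K_h^q\,dx+\int_{B_R}b\,\Delta_{-h}\varphi_h\,dx .
\end{equation}
The level $k=0$ will give (\ref{w22}), and the large levels will give (\ref{lip}).

\subsection{The right hand side $b$ and the second derivatives}

Let $\|\cdot\|_*$ be the norm of the Hilbert space $L^2(B_R;H^{p-2}dx)$, and let
\[
\mathcal E^2=d^{-2}\int_{B_R}H^q\,dx .
\]
By (\ref{omega}) we have $\eta^p\omega^2\le c\,d^{-2}$, so the first term on the right of (\ref{cacc}) is at most $c\,\mathcal E^2$. By (\ref{b}),
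\begin{equation}\label{b2}
H^{2-p}b^2\le c\,(H^q+b_0^2).
\end{equation}
Moreover $\int_{B_R}b_0^2\le\|b_0\|_{L^n(\Omega')}^2|B_R|^{1-2/n}\le cR^{-2}|B_R|\le c\,\mathcal E^2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{dual}
\Big|\int_{B_R}bf\,dx\Big|\le c\,\mathcal E\,\|f\|_* .
\end{equation}

To apply this with $f=\Delta_{-h}\varphi_h$, we introduce
\[
N(h)=\sup_{|t|\le|h|}\big\|\eta^{p/2}\big(Du(\cdot+te)-Du\big)\big\|_* ,
\]
which is finite because $Du\in L^p(B_R)$. Since $\Delta_hu(x-he)=\Delta_{-h}u(x)$, inequality (\ref{Glip}) gives
\[
|\Delta_{-h}\varphi_h|\le\frac{\eta^p}{|h|}\,|\Delta_hu-\Delta_{-h}u|+p\,|\Delta_{-h}\eta|\,|\Delta_{-h}u| .
\]
For the first term we use $\Delta_{\pm h}u-u_{x_i}=\int_0^1\big(u_{x_i}(\cdot\pm the)-u_{x_i}\big)\,dt$ and Minkowski's inequality. For the second we use $|\Delta_{-h}\eta|\le c/d$ and H\"older's inequality. The result is
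\begin{equation}\label{phi}
\|\Delta_{-h}\varphi_h\|_*\le\frac{2N(h)}{|h|}+c\,\mathcal E .
\end{equation}

Now take $k=0$, so that $\eta\,\Delta_hDu=0$ a.e.\ outside $E_h$. Multiplying (\ref{cacc}) by $h^2$ and using (\ref{dual}) and (\ref{phi}), we get
\[
\big\|\eta^{p/2}\big(Du(\cdot+he)-Du\big)\big\|_*^2\le c\,h^2\mathcal E^2+c\,|h|\,\mathcal E N(h).
\]
The right side is nondecreasing in $|h|$, so it also bounds $N(h)^2$. It follows that
\begin{equation}\label{N}
N(h)\le c\,|h|\,\mathcal E .
\end{equation}
This holds for every $i$. Hence $u\in W^{2,2}(B_\rho)$, and Fatou's lemma gives (\ref{w22}). As $\rho<R$ was arbitrary, $H^{p-2}|D^2u|^2\in L^1_\loc(B_R)$.

\subsection{Conclusion}

\emph{Step 1: the limit $h\to0$.} Fix $k>0$. Let $h\to0$ along a sequence for which $\Delta_hu\to u_{x_i}$ and $\Delta_hDu\to Du_{x_i}$ a.e.\ on $\operatorname{supp}\eta$. On this set $K_h\to2H+|u_{x_i}|$ and $\varphi_h\to\varphi:=G(x,u_{x_i})$ in $L^q$.

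The functions $\Delta_{-h}\varphi_h$ converge to $\varphi_{x_i}$ as distributions, and they are bounded in the norm $\|\cdot\|_*$ by (\ref{phi}) and (\ref{N}). So they converge weakly in $L^2(B_R;H^{p-2}dx)$. By (\ref{dual}) and (\ref{DG}), the last term of (\ref{cacc}) tends to
\[
\int_{B_R}b\,\varphi_{x_i}\,dx\le\int_{\{\eta|u_{x_i}|>k\}}\eta^p\,|b|\,\big(|Du_{x_i}|+p\,\omega H\big)\,dx .
\]
By Young's inequality and (\ref{b2}),
\[
|b|\,\big(|Du_{x_i}|+p\,\omega H\big)\le\tfrac\nu2H^{p-2}|Du_{x_i}|^2+c\,(\omega^2H^q+b_0^2).
\]
To the other two terms of (\ref{cacc}) we apply Fatou's lemma, noting that a.e.
\[
\mathbf 1_{\{\eta|u_{x_i}|>k\}}\le\liminf\mathbf 1_{E_h}\le\limsup\mathbf 1_{E_h}\le\mathbf 1_{\{\eta|u_{x_i}|\ge k\}} .
\]
After absorbing the term with $\frac\nu2$, which is finite, we have
\begin{equation}\label{cacc2}
\int_{\{\eta|u_{x_i}|>k\}}\eta^pH^{p-2}|Du_{x_i}|^2\,dx\le c\int_{\{\eta|u_{x_i}|\ge k\}}\eta^p(\omega^2H^q+b_0^2)\,dx .
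\end{equation}
Applying this at levels decreasing to $k$, we may replace $\ge k$ by $>k$ on the right.

\medskip
\noindent\emph{Step 2: the linear inequality.} Let $W=\max_i\eta|u_{x_i}|$ and $w=W^{p/2}$. At almost every point of $\{W>0\}$ there is an index $i$ with $W=\eta|u_{x_i}|$ and $|DW|=|D(\eta u_{x_i})|$. Since $W\le\eta H$, at such a point
\[
|Dw|^2\le c\,\eta^p\big(H^{p-2}|Du_{x_i}|^2+\omega^2H^p\big).
\]
Thus $w\in W^{1,2}_0(B_R)$, and summing (\ref{cacc2}) over $i$ gives
\[
\int_{\{W>k\}}|Dw|^2\,dx\le c\int_{\{W>k\}}(\eta H)^p\,\big(\omega^2H^{q-p}+b_0^2\big)\,dx .
\]
Let $k\ge k_0\ge1$. On $\{W>k\}$ we have $k_0\le\eta H\le\sqrt{n+1}\,W$. Hence $(\eta H)^p\le c\,w^2$ there, and $\omega\le c\,d^{-1}(H/k_0)^\theta$ by (\ref{omega}). In view of (\ref{theta}), $w$ satisfies (\ref{linear}) at every level not smaller than $k_0^{p/2}$, with $\ell=2$ and
\[
g=c\,\Big(d^{-1}k_0^{\frac{q-p}2}\,(H/k_0)^{p/s}+b_0\Big).
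\]
Here $c$ does not depend on $k_0$.

\medskip
\noindent\emph{Step 3: the choice of $k_0$.} For $\Lambda\ge1/|B_1|$ let
\[
k_0=\Big(\frac\Lambda{d^n}\int_{B_R}H^p\,dx\Big)^\sigma\ge1 .
\]
Since $\frac1\sigma=p-\frac n2(q-p)$,
\[
|\{W>k_0\}|\le Y:=\int_{B_R}(H/k_0)^p\,dx=\Lambda^{-1}d^{\,n}\,k_0^{-\frac n2(q-p)} .
\]
Recalling that $\kappa=\frac1n-\frac1s$ and $d\le\operatorname{diam}\Omega'$, we find
\[
\|g\|_{L^s(B_R)}\,|\{W>k_0\}|^\kappa\le c\,d^{-1}k_0^{\frac{q-p}2}\,Y^{1/n}+c\,Y^\kappa\le c\,\big(\Lambda^{-1/n}+\Lambda^{-\kappa}\big).
\]
We fix $\Lambda$ so large that this is at most $\varepsilon(n,2,s)$. Lemma \ref{ode} gives $w\le2k_0^{p/2}$. So $H\le c\,k_0$ in $B_\rho$, which is (\ref{lip}).

Finally, let $R'=\frac{R+\rho}2$. We use (\ref{w22}) on $B_\rho\Subset B_{R'}$, then
\[
\int_{B_{R'}}H^q\,dx\le\|H\|_{L^\infty(B_{R'})}^{q-p}\int_{B_R}H^p\,dx ,
\]
and then (\ref{lip}) on $B_{R'}\Subset B_R$. This gives (\ref{w22p}) and proves Theorem \ref{main}.\ \rule{0.5em}{0.5em}

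\section{An example about the $u$-dependence}\label{s:ex}

We justify Remark \ref{r:beta}: if (\ref{au}) allowed the singular term $|u|^{\beta-1}$ with $\beta\le\frac12$, then (\ref{w22}) would fail, even for one fixed equation.

Take $p=q=2$, $b=0$, $\Omega=B_2$ and $\Omega'=B_1$. The harmonic functions $v_j=\operatorname{Re}(x_1+\mathrm ix_2)^j-\frac12$ satisfy $j/2\le|Dv_j|\le j2^j$ on $B_2\cap\{v_j>0\}$. Let $j$ run through a sufficiently sparse sequence. Then there are smooth functions $\chi_j:(0,\infty)\to[0,1]$, with disjoint compact supports tending to infinity, such that $\chi_j=1$ on $[j/4,j2^j]$ and $t|\chi_j'(t)|\le1$. Put $\epsilon_j=1/\max\operatorname{supp}\chi_j\le\frac12$. For $\delta_j\in(0,1)$ to be chosen, define
\[
\phi_j(y)=\epsilon_j\Big(\sqrt{\min\{y_+,1\}}-\delta_j\Big)_+,\qquad a(y,\xi)=\Big(1+\sum_j\phi_j(y)\chi_j(|\xi|)\Big)\xi .
\]
This field is locally Lipschitz, and $a_\xi$ is symmetric with eigenvalues in $[\frac12,2]$. Moreover $|a_y|\le|y|^{-1/2}\mathbf 1_{(0,1)}(y)\le|y|^{\beta-1}$.

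Define $u_j$ by $u_j+\int_0^{u_j}\phi_j=v_j$, so that $(1+\phi_j(u_j))Du_j=Dv_j$. Where $v_j\le0$ we have $u_j=v_j$, and where $v_j>0$ we have $\chi_j(|Du_j|)=1$. Hence $a(u_j,Du_j)=Dv_j$, and $u_j$ is a solution. It satisfies $\|u_j\|_{L^\infty(B_1)}=\frac32$, $|Du_j|\le|Dv_j|$ and
\[
(1+\phi_j(u_j))\,\Delta u_j=-\phi_j'(u_j)\,|Du_j|^2 .
\]

Let $\rho_j=(3/4)^{1/j}$. For $0<y<\frac1{12}$, the set $\{u_j=y\}$ is a level set of $v_j$ at a height in $(0,\frac18)$. Its area in $B_{\rho_j}$ therefore has a positive lower bound independent of $y$ and $\delta_j$. By the coarea formula,
\[
\int_{B_{\rho_j}}|D^2u_j|^2\,dx\ge c_j\int_0^{1/12}|\phi_j'|^2\,dy ,
\]
with $c_j>0$ independent of $\delta_j$. The right side tends to infinity as $\delta_j\to0$. We choose $\delta_j$ so that it exceeds $j\,(1-\rho_j)^{-2}\int_{B_1}\jb{Dv_j}^2\,dx$. Then no single constant $c$ makes (\ref{w22}) true for all the $u_j$.

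\begin{thebibliography}{99}

\bibitem{BM} L. Beck, G. Mingione, Lipschitz bounds and nonuniform ellipticity, \emph{Comm. Pure Appl. Math.} 73 (2020), 944--1034.

\bibitem{BS} P. Bella, M. Sch\"affner, Lipschitz bounds for integral functionals with $(p,q)$-growth conditions, \emph{Adv. Calc. Var.} 17 (2024); arXiv:2202.12999.

\bibitem{BK} H. Brezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.

\bibitem{CM} A. Cianchi, V. Maz'ya, Global boundedness of the gradient for a class of nonlinear elliptic systems, \emph{Arch. Ration. Mech. Anal.} 212 (2014), 129--177.

\bibitem{CMM23} G. Cupini, P. Marcellini, E. Mascolo, Local boundedness of weak solutions to elliptic equations with $p,q$-growth, \emph{Math. Eng.} 5 (2023).

\bibitem{CMM} G. Cupini, P. Marcellini, E. Mascolo, Regularity for nonuniformly elliptic equations with $p,q$-growth and explicit $x,u$-dependence, \emph{Arch. Ration. Mech. Anal.} 248 (2024), article 60. Statements and numbering are quoted from arXiv:2309.15804.

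\bibitem{DG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, \emph{Mem. Accad. Sci. Torino} (3) 3 (1957), 25--43.

\bibitem{EMMP} M. Eleuteri, P. Marcellini, E. Mascolo, A. Passarelli di Napoli, On the interplay between $(p,q)$-growth and $x$-dependence of the energy integrand: a limit case, arXiv:2602.12033 (2026).

\bibitem{Gia} G. Giannone, Local boundedness of weak solutions to elliptic equations under unbalanced Orlicz growth conditions, arXiv:2510.18979 (2025).

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{HS} P. Hartman, G. Stampacchia, On some non-linear elliptic differential-functional equations, \emph{Acta Math.} 115 (1966), 271--310.

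\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{M89} P. Marcellini, Regularity of minimizers of integrals of the calculus of variations with non standard growth conditions, \emph{Arch. Ration. Mech. Anal.} 105 (1989), 267--284.

\bibitem{M91} P. Marcellini, Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions, \emph{J. Differential Equations} 90 (1991), 1--30.

\bibitem{M23} P. Marcellini, Local Lipschitz continuity for $p,q$-PDEs with explicit $u$-dependence, \emph{Nonlinear Anal.} 226 (2023), 113066.

\bibitem{Mo} J. Moser, A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} 13 (1960), 457--468.

\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.

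\end{thebibliography}

\end{document}
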